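\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rank}
\newcommand{\op}{\mathrm{op}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Uniformly Positive Scalar Curvature on Interiors of Four- and Five-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find an obstruction to complete metrics of uniformly positive scalar curvature on punctured $4$-manifolds. It needs no spin hypothesis and depends only on the homotopy type of the closed manifold. It applies to every manifold homotopy equivalent to a blown-up elliptic surface with $p_g=q=0$ and infinite fundamental group.

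We also show that the interior of a compact oriented $5$-manifold $X$ carries such a metric if and only if some boundary connected sum of $X$ with copies of $S^2\times D^3$ has a positive scalar curvature metric which is a product near the boundary. The fundamental groups are arbitrary. The stabilization cannot be omitted even when $\partial X$ is the standard $S^3\times S^1$, and in general it cannot be replaced by a change of smooth structure.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric has \emph{uniformly positive scalar curvature} (UPSC) if its scalar curvature satisfies $R\ge c>0$. We study complete UPSC metrics on interiors of compact manifolds of dimensions $4$ and $5$, and compare them with metrics of positive scalar curvature (PSC) on the compact manifolds themselves.

The first obstructions to such metrics are due to Gromov--Lawson \cite{GL83}. In dimension $4$, Chodosh--M\'aximo--Mukherjee \cite{CMM} obtained obstructions from $\mu$-bubbles. Chen \cite{Chen} proved that a closed $4$-manifold with $b_2^+>1$ and a nonzero Seiberg--Witten invariant has no complete UPSC metric after it is punctured. Kumar--Zhang \cite{KZ} proved the same for spin $4$-manifolds of nonzero signature. Like Chen, we start from the following result of Wang and Zhu, in the form of \cite[Theorem 1.1]{Chen}.

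\begin{theorem}[\cite{WZ}]\label{thm:WZ}
A connected orientable open manifold of dimension $4\le n\le7$ with a complete UPSC metric has an exhaustion by compact domains, each of which carries a PSC metric that is a product near its boundary.
\end{theorem}

Let $M$ be a closed connected oriented $4$-manifold and put $H=H^2(M;\Z)/\text{torsion}$. Let
\[
L(M)\subset H^2(M;\R)
\]
consist of the classes that vanish on every map $S^2\to M$. Equivalently, these are the classes that pull back to zero on the universal cover, and $L(M)\cong H^2(\pi_1M;\R)$. Suppose that $L=L(M)$ is totally isotropic for the intersection form and has dimension $b_2^+(M)$. Since $L$ is a rational subspace,
\[
\Lambda(M)=(L^\perp\cap H)/(L\cap H)
\]
is then a negative definite unimodular lattice of rank $-\sigma(M)$. It depends only on the oriented homotopy type of $M$.

\begin{theorem}\label{thm:four}
Let $M$ be a closed connected oriented smooth $4$-manifold such that $L(M)$ is totally isotropic of dimension $b_2^+(M)$. If $M\setminus\{p\}$ admits a complete UPSC metric, and in particular if $M$ admits a PSC metric, then $\Lambda(M)$ is diagonal.
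\end{theorem}

When $L(M)=0$, Donaldson's theorem gives this conclusion with no curvature assumption. When $L(M)\neq0$ it can fail for smooth manifolds, and so it becomes an obstruction. Let $E(1)_{m_1,\dots,m_k}$ denote a rational elliptic surface after logarithmic transformations of multiplicities $m_1,\dots,m_k$. Its fundamental group is infinite exactly when
\begin{equation}\label{eq:inf}
\sum_{i=1}^k\Bigl(1-\frac1{m_i}\Bigr)\ge2 .
\end{equation}

\begin{corollary}\label{cor:elliptic}
Assume \eqref{eq:inf}, and let $M$ be a closed smooth $4$-manifold homotopy equivalent to $E(1)_{m_1,\dots,m_k}\#_r\overline{\CP}^2$ for some $r\ge0$. Then $M\setminus\{p\}$ has no complete UPSC metric, and $M$ has no PSC metric.
\end{corollary}

\begin{remark}
For $r\ge1$ these manifolds are totally nonspin, that is, their universal covers are not spin. The conclusion also holds for oriented connected sums of them, since $L$ and $\Lambda$ are additive. Such a sum has vanishing Seiberg--Witten invariants, so neither \cite{Chen} nor \cite{KZ} applies to it.
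\end{remark}

We turn to dimension $5$. For a compact connected oriented manifold $X$ with nonempty boundary, consider two conditions:
\begin{enumerate}
\item[(P)] $X$ has a PSC metric which is a product near $\partial X$;
\item[(U)] $\Int X$ has a complete UPSC metric.
\end{enumerate}
We call a metric as in (P) a \emph{product PSC metric}. Attaching a cylinder shows that (P) implies (U).

\begin{question}[{\cite[Question 1.7]{Chen}}]\label{q}
Does {\rm(U)} imply {\rm(P)}?
\end{question}

The answer is yes in dimensions $3$, $6$ and $7$ \cite{Chen}. In dimension $5$ it is no, by Rosenberg's example \cite[Remark 1.25]{Ros}, where Seiberg--Witten theory prevents $\partial X$ from having a PSC metric. Following Kumar--Sen \cite{KS}, Chen suggests that exotic smooth structures may be the only cause of failure. In support of this, \cite[Theorem 1.13]{Chen} shows that (U) implies (P) for some manifold homeomorphic to $X$, provided that $X$ is spin or totally nonspin and all its boundary components are simply connected.

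Our next theorem characterizes (U) in dimension $5$ with no such hypotheses. Let $X_k$ be obtained from $X$ by boundary connected sum with $k$ copies of $S^2\times D^3$ at each boundary component.

\begin{theorem}\label{thm:stable}
A compact connected oriented $5$-manifold $X$ with nonempty boundary satisfies {\rm(U)} if and only if $X_k$ satisfies {\rm(P)} for some $k\ge0$. In that case the UPSC metric can be chosen periodic on each end.
\end{theorem}

\begin{corollary}\label{cor:pipi}
Let $X$ be as in Theorem \ref{thm:stable}. Suppose that $\partial X$ is connected, that $\pi_1(\partial X)\to\pi_1(X)$ is an isomorphism, and that either the universal cover of $X$ is spin or $\partial X$ is totally nonspin. Then $X$ satisfies {\rm(U)}.
\end{corollary}

The last two theorems show that stabilization is needed. In the first, the boundary is a standard manifold that does have PSC metrics.

\begin{theorem}\label{thm:S3S1}
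Let $X$ be a compact connected spin $5$-manifold with $\partial X=S^3\times S^1$, such that $\pi_1(\partial X)\to\pi_1(X)$ is an isomorphism. Let $s(X)$ be the signature of a regular fibre of a map $X\to S^1$ extending the projection. Then $X$ satisfies {\rm(U)}, and it satisfies {\rm(P)} if and only if $s(X)=0$.
\end{theorem}

For example, $(K3\setminus\Int D^4)\times S^1$ satisfies (U) but not (P). Thus $(K3\setminus\{p\})\times S^1$ has a complete UPSC metric, although $K3\setminus\{p\}$ has none.

\begin{theorem}\label{thm:homotopy}
Let $M=E(1)_{m_1,\dots,m_k}\#_r\overline{\CP}^2$ with \eqref{eq:inf} and $r\ge1$. Then $M\times S^1$ has a PSC metric, and $X=M\times[0,1]$ satisfies {\rm(U)}. No compact smooth $5$-manifold $X'$ with $(X',\partial X')$ homotopy equivalent to $(X,\partial X)$ satisfies {\rm(P)}.
\end{theorem}

So simple connectivity of the boundary cannot be dropped from \cite[Theorem 1.13]{Chen}, and the failure is not due only to exotic structures. For multiplicities $(3,3,3)$ the group $\pi_1M$ is even virtually $\Z^2$.

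Some problems remain open. We do not answer Question \ref{q} in dimension $4$. We do not decide whether the punctured K3 surface has a complete PSC metric without a uniform lower bound. We also do not know whether the obstruction in Theorem \ref{thm:S3S1} survives a change of smooth structure on the boundary.

Section \ref{sec:four} constructs orbifold caps, derives an index inequality, and proves Theorem \ref{thm:four} and Corollary \ref{cor:elliptic}. Section \ref{sec:five} recalls the surgery tools and proves the five-dimensional results.

\section{Dimension 4}\label{sec:four}

\subsection{Orbifold caps}

Our orbifolds are oriented and $4$-dimensional. Their singular points are isolated and modelled on $D^4/G$, where the finite group $G\subset SO(4)$ acts freely on $S^3$. A spin structure determines a lift of each local group to $Spin(4)$.

For a closed spin orbifold $Z$, Kawasaki's theorem \cite{Kaw} gives the complex index of the Dirac operator as
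\begin{equation}\label{eq:kaw}
\ind D_Z=-\frac{\sigma(Z)}8+\delta(Z).
\end{equation}
Here $\delta(Z)$ is a sum of contributions from the singular points, each depending only on the lifted local group. We use the same notation for this sum when $Z$ has boundary. We need the orbifold $10/8$ inequality of Fukumoto--Furuta \cite{FF}: if $Z$ is closed and connected with $b_1(Z)=0$, then
\begin{equation}\label{eq:FF}
\ind D_Z=0\qquad\text{or}\qquad 1-b_2^-(Z)\le\ind D_Z\le b_2^+(Z)-1 .
\end{equation}

\begin{lemma}\label{lem:cap}
Let $(N,h)$ be a closed oriented PSC $3$-manifold, possibly disconnected. There is a compact orbifold $Q$ with $\partial Q=-N$ such that:
\begin{enumerate}
\item $Q$ has a product PSC metric inducing $h$;
\item every spin structure on $N$ extends over $Q$;
\item $H_2(Q;\Q)=0$, and $H_1(N;\Q)\to H_1(Q;\Q)$ is an isomorphism.
\end{enumerate}
Suppose also that $N=\partial B$ for a compact connected domain $B\subset S^4$. Then $Z=B\cup_NQ$ has $b_2(Z)=0$, and $\delta(Q)=0$ for the spin structure induced from $S^4$.
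\end{lemma}

\begin{proof}
By Perelman's work, each component of $N$ is a connected sum of spherical space forms $S^3/G_i$ and copies of $S^1\times S^2$. Fill it by the corresponding boundary connected sum of cones $D^4/G_i$ and copies of $S^1\times D^3$. Then (3) is clear. Property (2) holds because spin structures on $S^3/G_i$ correspond to lifts of $G_i$, and both spin structures on $S^1\times S^2$ extend.

Torpedo metrics on the cones extend over the $1$-handles to a product PSC metric \cite{Gaj}. The space of PSC metrics on $N$ is connected \cite{BaK}, and isotopic PSC metrics are concordant. Adding a collar therefore gives (1).

By (3) and the Mayer--Vietoris sequence, $H_2(B;\Q)\to H_2(Z;\Q)$ is onto. The intersection form vanishes on $H_2(B;\Q)$ because $B\subset S^4$, and it is nondegenerate on $H_2(Z;\Q)$. Hence $b_2(Z)=0$.

Now perform spin surgeries on loops in the regular part of $Z$ that represent a basis of $H_1(Z;\Q)$. Each lowers $b_1$ by one and raises the Euler characteristic by two, so $b_2$ remains zero. The singular points are unchanged. By \eqref{eq:FF} the resulting orbifold has index zero, and \eqref{eq:kaw} gives $\delta(Q)=0$.
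\end{proof}

This lemma and Theorem \ref{thm:WZ} recover the theorem of Kumar--Zhang, and we claim no novelty for that consequence.

\subsection{An index inequality}

The Weitzenb\"ock formula for positive spinors sees only the self-dual part of the curvature of the determinant line. On the universal cover we may twist by an arbitrary \emph{real} class in $L(M)$, and we use this freedom to remove that part. Twisting by such classes is an idea of Gromov \cite{Gro}. The resulting index theorem is developed in \cite{MM}, and we recall its proof because we need singular points.

\begin{proposition}\label{prop:index}
Let $M$ be a closed connected oriented $4$-manifold. Let $Z$ be a closed connected spin orbifold with $b_2(Z)=0$ and $\delta(Z)=0$, and let $g$ be a PSC metric on $O=M\#Z$. Let $c$ be the real first Chern class of a $Spin^c$ structure on $M$, and let $x\in L(M)$. If the $g$-harmonic form $\omega$ representing $c+x\in H^2(M;\R)=H^2(O;\R)$ is anti-self-dual, then
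\[
(c+x)^2\le\sigma(M).
\]
\end{proposition}

\begin{proof}
Let $q\colon O\to M$ be a smooth map collapsing the summand $Z$ to a point. Put $\Gamma=\pi_1M$, and let $\widetilde O\to O$ be the pullback of the universal cover $\widetilde M$. Give $O$ the connected sum of the $Spin^c$ structure on $M$ and the spin structure on $Z$.

Choose a closed $2$-form $\beta$ on $M$ representing $x$, and write its lift to $\widetilde M$ as $d\alpha$. Choose a unitary connection $A$ on the determinant line over $O$ with $\frac i{2\pi}F_A=\omega-q^*\beta$. On $\widetilde O$, the connection
\[
\widetilde A=A-2\pi i\,q^*\alpha
\]
satisfies $\frac i{2\pi}F_{\widetilde A}=\omega$. Let $D^\pm$ be its Dirac operators, and let $P_\pm$ be the projections onto their $L^2$ kernels.

For $\gamma\in\Gamma$ we have $\gamma^*\alpha-\alpha=df_\gamma$, since $\widetilde M$ is simply connected. The unitary operators
\[
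U_\gamma\psi=e^{-\pi i f_\gamma\circ q}\,\gamma^*\psi
\]
commute with $D^\pm$ and form a projective representation of $\Gamma$. Let $\mathcal F$ be a fundamental domain. On the von Neumann algebra commuting with all the $U_\gamma$, the formula $\tau(T)=\operatorname{Tr}(1_{\mathcal F}T1_{\mathcal F})$ defines a positive normal trace, which is finite on the heat operators. The polar decomposition of $D^+$ then gives
\[
\tau(P_+)-\tau(P_-)=\tau(e^{-tD^-D^+})-\tau(e^{-tD^+D^-})\qquad\text{for all }t>0 .
\]

As $t\to0$, the right side is computed by local heat asymptotics, exactly as on a closed orbifold. Near the singular points $q$ is constant, and the local groups act as they do on the spinor bundle of $Z$. Therefore
\begin{equation}\label{eq:index}
\tau(P_+)-\tau(P_-)=\frac18\Bigl(\int_O\omega\wedge\omega-\sigma(O)\Bigr)+\delta(Z)=\frac{(c+x)^2-\sigma(M)}8 .
\end{equation}

Since $F_{\widetilde A}^+=0$, we have $D^-D^+=\nabla^*\nabla+R_g/4$. The orbifold $\widetilde O$ is complete and $R_g$ has a positive lower bound, so $P_+=0$. Hence \eqref{eq:index} is nonpositive.
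\end{proof}

\subsection{Proof of Theorem \ref{thm:four}}

As in the Seiberg--Witten proof of Donaldson's theorem, we use Elkies' theorem \cite{Elk}: a negative definite unimodular lattice of rank $n$ is diagonal if each of its characteristic vectors $w$ satisfies $w^2\le-n$.

\begin{proof}[Proof of Theorem \ref{thm:four}]
A PSC metric on $M$ gives a complete UPSC metric on $M\setminus\{p\}$ \cite{GL80}, so it suffices to treat the punctured manifold. Write
\[
M\setminus\{p\}=M^\circ\cup\bigl(S^3\times[0,\infty)\bigr),
\]
where $M^\circ$ is the complement of an open ball.

\emph{Step 1: a closed orbifold.} By Theorem \ref{thm:WZ}, some compact connected domain $K$ containing $M^\circ$ in its interior has a product PSC metric. Replacing $M^\circ$ by a ball turns $K$ into a compact connected domain $B\subset\R^4\subset S^4$, and $K=M\#B$. Apply Lemma \ref{lem:cap} to $N=\partial K$. Then $K\cup_NQ=M\#Z$ has a PSC metric $g$, where $Z=B\cup_NQ$ is spin with $b_2(Z)=0$ and $\delta(Z)=0$.

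\emph{Step 2: lifting characteristic vectors.} Let $w\in\Lambda(M)$ be characteristic, and lift it to $\widetilde w\in L^\perp\cap H$. Let $c_0\in H$ be the first Chern class of some $Spin^c$ structure. Then $c_0-\widetilde w$ pairs evenly with $L^\perp\cap H$.

The lattice $H$ is unimodular and $L\cap H$ is primitive. So the annihilator of $L^\perp\cap H$ in $H/2H$ is the image of $L\cap H$. Hence there is $l\in L\cap H$ such that
\[
c=\widetilde w+l\in c_0+2H .
\]
This class $c$ is the first Chern class of a $Spin^c$ structure. It lies in $L^\perp$ and satisfies $c^2=w^2$.

\emph{Step 3: removing the self-dual part.} A nonzero anti-self-dual harmonic form has negative square, while $L$ is isotropic. So the projection of $L$ to the space of $g$-self-dual harmonic forms is injective. Both spaces have dimension $b_2^+(M)$, so it is onto. Choose $x\in L$ such that $c+x$ has no self-dual part. Since $c\cdot x=x^2=0$, Proposition \ref{prop:index} gives
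\[
w^2=(c+x)^2\le\sigma(M)=-\rk\Lambda(M).
\]
This holds for every characteristic $w$, so $\Lambda(M)$ is diagonal.
\end{proof}

\subsection{Proof of Corollary \ref{cor:elliptic}}

Let $S=E(1)_{m_1,\dots,m_k}$, and let $F\in H^2(S;\R)$ be dual to a regular fibre. We use the following standard facts \cite[Chapters I and II]{FM}.
\begin{itemize}
\item We have $b_1(S)=0$, $b_2^+(S)=1$ and $\sigma(S)=-8$.
\item The real canonical class $K_S$ is a multiple of $F$.
\item The fibration $S\to\CP^1$ identifies $\pi_1S$ with the orbifold group of the base,
\[
\Delta=\langle x_1,\dots,x_k\mid x_i^{m_i},\ x_1\cdots x_k\rangle .
\]
\end{itemize}

Under \eqref{eq:inf}, the universal cover of the base orbifold is a plane. Consequently $B\Delta$ is obtained from $\bigvee_iB(\Z/m_i)$ by attaching one $2$-cell, and
\begin{equation}\label{eq:groups}
H^2(\Delta;\R)\cong\R,\qquad H_4(\Delta;\Z)=0 .
\end{equation}

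\begin{proof}[Proof of Corollary \ref{cor:elliptic}]
The composite $\widetilde S\to S\to\CP^1$ factors through the plane, so $F\in L(S)$. By \eqref{eq:groups}, $L(S)=\R F$. This line is isotropic and has dimension $b_2^+(S)$.

If $y$ is an integral class orthogonal to $F$, then $y^2\equiv K_S\cdot y=0\pmod2$. Thus $\Lambda(S)$ is even of rank $8$, so it is $-E_8$. Blowing up adds spherical classes of square $-1$, and hence
\[
\Lambda(S\#_r\overline{\CP}^2)=-E_8\oplus r\langle-1\rangle .
\]
This lattice is not diagonal. Orient $M$ so that the given homotopy equivalence has degree one, and apply Theorem \ref{thm:four}.
\end{proof}

\begin{remark}
Torsion in the fundamental group is not essential. Let $\kappa$ be a homotopically nontrivial knot in an aspherical homology $3$-sphere $P$. Remove neighborhoods of two regular fibres from $E(1)$, leaving a manifold $E$ with $\pi_1E=\Z$. Glue in two copies of $S^1\times(P\setminus\nu\kappa)$, matching the longitude of $\kappa$ with the meridian of the fibre.

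The result has the intersection form of $E(1)$ and the torsion-free fundamental group $\Pi=\pi_1P*_{\Z}\pi_1P$. By Mayer--Vietoris, $\Pi$ satisfies \eqref{eq:groups}. A class coming from $\Pi$ vanishes on $H_2(E)$, whose image is $F^\perp$. So again $L=\R F$ and $\Lambda=-E_8$. Corollary \ref{cor:elliptic} and Theorem \ref{thm:homotopy} hold, with the same proofs, for this manifold in place of $E(1)_{m_1,\dots,m_k}$.
\end{remark}

\section{Dimension 5}\label{sec:five}

\subsection{Bordism and surgery}

We use tangential structures $\theta\colon B\to BO$ and $\theta$-cobordisms relative to the boundary as in \cite[Section 4.1]{Chen}. We write $Z_0\sim Z_1$ if two compact $\theta$-manifolds with the same boundary are $\theta$-cobordant relative to it.

For a cobordism $V$ from $Y$ to $\Sigma$, let $V^{\op}$ be $V$ read backwards. Bending the corners of $V\times[0,1]$ shows that
\begin{equation}\label{eq:double}
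V\cup_\Sigma V^{\op}\sim Y\times[0,1].
\end{equation}

We need two forms of the surgery theorem of Gromov--Lawson \cite{GL80} and Schoen--Yau \cite{SY}. Part (1) below is due to Gajer \cite{Gaj}. For part (2) see \cite[Theorem 1.5]{EF} and its proof; the relative form is also used in \cite[Section 4]{Chen}.

\begin{theorem}\label{thm:surgery}
\leavevmode
\begin{enumerate}
\item Suppose a $5$-dimensional cobordism is built from its incoming boundary by handles of index at most $2$. Then every PSC metric on the incoming boundary extends to a product PSC metric.
\item Let $Z_0\sim Z_1$ be compact $5$-dimensional $\theta$-manifolds, and suppose the structure map $Z_1\to B$ is $2$-connected. Then $Z_1$ is obtained from $Z_0$ by interior surgeries of codimension at least $3$. Hence a product PSC metric on $Z_0$ gives one on $Z_1$ with the same boundary metric.
\end{enumerate}
\end{theorem}

For a closed connected oriented $4$-manifold $Y$, put
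\[
T_k=(Y\times[0,1])\,\natural_k\,(S^2\times D^3),\qquad Y_k=Y\#_k(S^2\times S^2).
\]
So $T_k$ is a cobordism from $Y$ to $Y_k$, made of $k$ trivially attached $2$-handles. The following passage to a middle level is the device of Kumar--Sen \cite{KS}.

\begin{lemma}\label{lem:middle}
Let $C$ be a compact connected oriented cobordism from $Y$ to a possibly empty manifold $\Sigma$. Suppose that $\pi_1Y\to\pi_1C$ is an isomorphism, and that $\widetilde C$ is spin if $\widetilde Y$ is. Then $C=T_k\cup_{Y_k}V$ for some $k$, where $V^{\op}$ is built from $\Sigma$ by handles of index at most $2$.
\end{lemma}

\begin{proof}
By handle trading \cite[Theorem 3]{Wall}, $C$ has a handle decomposition relative to $Y$ without $0$- or $1$-handles. The attaching circles of the $2$-handles are null-homotopic in $C$, hence in $Y$. As $\dim Y=4$, they are isotopic to trivial circles in disjoint balls. So each $2$-handle adds a boundary summand which is one of the two $D^3$-bundles over $S^2$.

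If $\widetilde Y$ is spin then so is $\widetilde C$, and the nontrivial bundle cannot occur. Otherwise $w_2(Y)$ is nonzero on an immersed sphere. Dragging a circle across that sphere changes its framing \cite[Section 5.2]{GS}, so we can again make every bundle trivial.

Let $V$ be the union of the remaining handles. They have index at least $3$, so their duals have index at most $2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stable} and Corollary \ref{cor:pipi}}

The next lemma adapts the doubling argument of Frenck \cite{Fre} and Chen \cite[Lemma 4.9]{Chen}.

\begin{lemma}\label{lem:stabilize}
Let $X$ be as in Theorem \ref{thm:stable}, with a $2$-connected $\theta$-structure. Let $C$ be a $\theta$-cobordism from $\partial X$ to $\Sigma$. Suppose $C$ has one component for each component of $\partial X$, and that each satisfies the hypotheses of Lemma \ref{lem:middle}. If $X\cup C\sim K$ for a possibly empty manifold $K$ with a product PSC metric, then some $X_k$ satisfies {\rm(P)}.
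\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:middle} to each component, and write $C=T\cup V$. By Theorem \ref{thm:surgery}(1), $K\cup_\Sigma V^{\op}$ has a product PSC metric. By \eqref{eq:double},
\[
K\cup_\Sigma V^{\op}\ \sim\ X\cup T\cup V\cup_\Sigma V^{\op}\ \sim\ X\cup T .
\]
Trivially attached $2$-handles do not change $\pi_1$, so the structure map of $X\cup T$ is $2$-connected. Theorem \ref{thm:surgery}(2) gives a product PSC metric on $X\cup T$. Finally, Theorem \ref{thm:surgery}(1) lets us add more trivial $2$-handles, until all boundary components have received the same number.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
\emph{Suppose $X$ satisfies} (U). Identify $\Int X$ with $X\cup(\partial X\times[0,\infty))$. Theorem \ref{thm:WZ} gives a compact connected domain $K=X\cup C^0$, containing $X$ in its interior, with a product PSC metric.

Take $B=X$, and let $\theta$ classify the stable tangent bundle of $X$. Give $K$ the $\theta$-structure defined by the identity on $X$ and the projection on the collar. For each component $Y$ of $\partial X$, the adjacent part $C^0_Y$ of $C^0$ is connected. Projection gives a retraction $r\colon C^0_Y\to Y$ and a stable isomorphism $TC^0_Y\cong r^*TY$.

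The kernel of $r_*$ on fundamental groups is normally generated by finitely many embedded loops. Choose null-homotopies of their images in $Y$. Since $\pi_1SO(4)\to\pi_1SO$ is onto, we can frame the loops so that both $r$ and the stable isomorphism extend over the trace of the surgeries.

After these surgeries we have a cobordism $C_Y$ on which $r_*$ is an isomorphism. Its stable tangent bundle is still pulled back from $Y$, so it satisfies the hypotheses of Lemma \ref{lem:middle}. The traces give $X\cup\bigsqcup_YC_Y\sim K$, and Lemma \ref{lem:stabilize} applies.

\emph{Suppose $X_k$ satisfies} (P). Fix a component $Y$ of $\partial X$, and let $h$ be the boundary metric on $Y_k$. The $2$-handles of $T=T_k$ can be cancelled by $3$-handles. Thus $Y\times[0,1]=T\cup_{Y_k}T'$ for a cobordism $T'$ from $Y_k$ to $Y$. Set
\[
D=T'\cup_YT ,
\]
a cobordism from $Y_k$ to itself.

This time take $B=Y$, with all $\theta$-structures given by projection to $Y$. The manifold $D$ is obtained from the middle copy of $Y$ by attaching $2$-handles on both sides, and it retracts onto that copy. Hence $D\to Y$ is $2$-connected. Using \eqref{eq:double} twice,
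\[
D\ \sim\ T^{\op}\cup_YT\cup_{Y_k}T'\cup_YT\ =\ T^{\op}\cup_YT\ \sim\ Y_k\times[0,1].
\]
By Theorem \ref{thm:surgery}(2), $D$ has a product PSC metric equal to $h$ at both ends.

Attach $D\cup D\cup\cdots$ to each boundary component of $X_k$. The resulting metric is complete, UPSC and periodic on each end. Since $T\cup T'\cup T\cup T'\cup\cdots=Y\times[0,\infty)$, the underlying manifold is $\Int X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pipi}]
Take $B=X$ as above, and regard $C=X^{\op}$ as a cobordism from $\partial X$ to the empty set. It satisfies the hypotheses of Lemma \ref{lem:middle}. The double $X\cup C$ bounds the $\theta$-manifold $X\times[0,1]$. Apply Lemma \ref{lem:stabilize} with $K=\varnothing$, and then Theorem \ref{thm:stable}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:S3S1}}

We descend to a minimal hypersurface, using two known results.

The first is due to Botvinnik--Kazaras \cite[Theorems 3 and 4, Main Lemma]{BK}. Let $X^5$ be compact and oriented, with a product PSC metric, and let $a\in H_4(X,\partial X;\Z)$. Suppose $\partial a$ has a unique volume-minimizing representative $N_0\subset\partial X$. Lengthen the product collar by $j$, and let $W_j$ minimize volume in the class $a$. Then $W_j$ is smooth, and it is conformal to a PSC manifold with minimal boundary. Along a subsequence, $\partial W_j$ converges smoothly to $N_0$.

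The second is due to Akutagawa--Botvinnik \cite{AB}. Suppose a compact manifold has a PSC metric with minimal boundary, and the induced conformal class on the boundary contains a PSC metric. Then the manifold has a product PSC metric.

\begin{proof}[Proof of Theorem \ref{thm:S3S1}]
Condition (U) follows from Corollary \ref{cor:pipi}. Put $Y=S^3\times S^1$ and $\widehat X=X\cup_Y(D^4\times S^1)$. The spin structure and the map to $S^1$ extend over $\widehat X$. The class of $\widehat X$ in
\[
\Omega_5^{Spin}(S^1)\cong\Omega_5^{Spin}\oplus\Omega_4^{Spin}\cong\Z
\]
is detected by the signature of a fibre, which is $s(X)$.

If $s(X)=0$, it follows that $X\sim D^4\times S^1$ over $BSpin\times S^1$. The structure map of $X$ is $2$-connected, and $D^4\times S^1$ has a product PSC metric. So $X$ satisfies (P) by Theorem \ref{thm:surgery}(2).

Conversely, suppose that $X$ has a product PSC metric, with boundary metric $h$.

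\emph{Step 1: a hypersurface with a product PSC metric.} Let $N_0\subset Y$ minimize volume in the generator of $H_3(Y;\Z)$. A connected two-sided hypersurface represents either zero or a primitive class. By minimality, $N_0$ is therefore connected and has multiplicity one.

Replace $h$ by $e^{\varepsilon\varphi}h$, where $\varphi\ge0$ vanishes exactly on $N_0$. This makes $N_0$ the unique minimizer. For small $\varepsilon$, the new metric still extends to a product PSC metric on $X$. By Schoen--Yau \cite{SY}, the induced metric on $N_0$ is conformal to a PSC metric, and this is an open condition.

Apply the theorem of Botvinnik--Kazaras to the generator of $H_4(X,Y;\Z)\cong\Z$, and take $W=W_j$ far along the subsequence. As before, $W$ is connected and has multiplicity one. Its boundary $N$ is close to $N_0$. By the theorem of Akutagawa--Botvinnik, $W$ has a product PSC metric. It also inherits a spin structure from $X$.

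\emph{Step 2: $\sigma(W)=0$.} The hypersurface $N$ lifts to the cyclic cover $S^3\times\R\subset S^4$, and there it bounds a connected domain on each side. Its spin structure is induced from $S^3\times\R$, hence from $S^4$. Let $Q$ be the cap given by Lemma \ref{lem:cap}, so that $\delta(Q)=0$ and $\sigma(Q)=0$. The closed spin orbifold $W\cup_NQ$ has a PSC metric, so its Dirac index vanishes. Now \eqref{eq:kaw} and Novikov additivity give $\sigma(W)=0$.

\emph{Step 3: $\sigma(W)=\pm s(X)$.} Lift $W$ to the infinite cyclic cover of $\widehat X$. For large $t$, let $E\subset S^3\times\R$ be the region between $N$ and $S^3\times\{t\}$. After smoothing corners,
\[
\widehat W=W\cup E\cup(D^4\times\{t\})
\]
is a closed hypersurface separating the two ends of the cover. It therefore cobounds a compact region with a distant lift of a fibre of $\widehat X\to S^1$. Hence $\sigma(\widehat W)=\pm s(X)$. Since $E\subset S^4$ has signature zero, $\sigma(\widehat W)=\sigma(W)$.

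Steps 2 and 3 give $s(X)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:homotopy}}

\begin{proof}
We have $\pi_1M=\Delta$. Since $\Omega_j^{SO}=0$ for $1\le j\le3$, equation \eqref{eq:groups} gives
\[
\Omega_4^{SO}(B\Delta)\cong\Omega_4^{SO}\oplus H_4(\Delta;\Z)\cong\Z .
\]
So $M$ is cobordant over $B\Delta$ to a disjoint union of copies of $\overline{\CP}^2$ with constant maps. Consequently $M\times S^1$ is cobordant over $B=BSO\times B\Delta\times S^1$ to a union of copies of the PSC manifold $\overline{\CP}^2\times S^1$.

As $r\ge1$, the manifold $M$ contains a sphere on which $w_2$ is nonzero. The structure map $M\times S^1\to B$ is therefore $2$-connected. By Theorem \ref{thm:surgery}(2), $M\times S^1$ has a PSC metric. Its lift to $M\times\R\cong\Int X$ is complete and UPSC.

If $(X',\partial X')$ is homotopy equivalent to $(X,\partial X)$, then each component of $\partial X'$ is homotopy equivalent to $M$. By Corollary \ref{cor:elliptic}, $\partial X'$ has no PSC metric. Hence $X'$ does not satisfy (P).
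\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} K. Akutagawa and B. Botvinnik, \emph{Manifolds of positive scalar curvature and conformal cobordism theory}, Math. Ann. 324 (2002).

\bibitem{BaK} R. Bamler and B. Kleiner, \emph{Ricci flow and contractibility of spaces of metrics}, arXiv:1909.08710.

\bibitem{BK} B. Botvinnik and D. Kazaras, \emph{Minimal hypersurfaces and bordism of positive scalar curvature metrics}, Math. Ann. 371 (2018); arXiv:1609.09142.

\bibitem{Chen} S. Chen, \emph{Uniformly positive scalar curvature on manifold interiors}, arXiv:2610.07608.

\bibitem{CMM} O. Chodosh, D. M\'aximo and A. Mukherjee, \emph{Complete Riemannian 4-manifolds with uniformly positive scalar curvature}, preprint (2024).

\bibitem{EF} J. Ebert and G. Frenck, \emph{The Gromov--Lawson--Chernysh surgery theorem}, Bol. Soc. Mat. Mex. 27 (2021); arXiv:1807.06311.

\bibitem{Elk} N. Elkies, \emph{A characterization of the $\Z^n$ lattice}, Math. Res. Lett. 2 (1995).

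\bibitem{Fre} G. Frenck, \emph{The doubling conjecture for positive scalar curvature}, arXiv:2604.12901.

\bibitem{FM} R. Friedman and J. Morgan, \emph{Smooth four-manifolds and complex surfaces}, Springer, 1994.

\bibitem{FF} Y. Fukumoto and M. Furuta, \emph{Homology 3-spheres bounding acyclic 4-manifolds}, Math. Res. Lett. 7 (2000).

\bibitem{Gaj} P. Gajer, \emph{Riemannian metrics of positive scalar curvature on compact manifolds with boundary}, Ann. Global Anal. Geom. 5 (1987).

\bibitem{GS} R. Gompf and A. Stipsicz, \emph{4-manifolds and Kirby calculus}, Amer. Math. Soc., 1999.

\bibitem{Gro} M. Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. 33 (1991).

\bibitem{GL80} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980).

\bibitem{GL83} M. Gromov and H. B. Lawson, \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES 58 (1983).

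\bibitem{Kaw} T. Kawasaki, \emph{The index of elliptic operators over V-manifolds}, Nagoya Math. J. 84 (1981).

\bibitem{KS} A. Kumar and B. Sen, \emph{Positive scalar curvature and exotic structures on simply connected four manifolds}, arXiv:2501.01113.

\bibitem{KZ} Kumar and Zhang, preprint (2026), Theorem A, as quoted in \cite[Remark 1.4]{Chen}.

\bibitem{MM} M. Marcolli and V. Mathai, \emph{Twisted index theory on good orbifolds, I: noncommutative Bloch theory}, Commun. Contemp. Math. 1 (1999); arXiv:math/9911102.

\bibitem{Ros} J. Rosenberg, \emph{Manifolds of positive scalar curvature: a progress report}, Surv. Differ. Geom. 11 (2007).

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. 28 (1979).

\bibitem{Wall} C. T. C. Wall, \emph{Geometrical connectivity I}, J. London Math. Soc. (2) 3 (1971).

\bibitem{WZ} Z. Wang and J. Zhu, \emph{Quadratic scalar curvature decay and uniform positivity in dimensions four through seven}, arXiv:2609.03676.

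\end{thebibliography}

\end{document}
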